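\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\len}{\mathrm{l}}
\newcommand{\Col}[2]{\mathrm{Col}(#1,#2)}
\newcommand{\Add}[2]{\mathrm{Add}(#1,#2)}
\newcommand{\ltl}{{}^{\lambda}\lambda}
\newcommand{\ltll}{{}^{<\lambda}\lambda}
\newcommand{\conc}{{}^{\smallfrown}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

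\newenvironment{enumerate-(1)}{\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]}{\end{enumerate}}

\begin{document}

\title[Perfect sets and generic sequences of blocks]{Perfect subsets of generalized Baire spaces and generic sequences of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be an uncountable regular cardinal. We give a short proof of Schlicht's theorem that, after the Levy collapse of an inaccessible cardinal to $\lambda^+$, all subsets of $\ltl$ that are definable from a $\lambda$-sequence of ordinals have the perfect set property. The proof forces with sequences instead of trees. It rests on a single lemma: if arbitrary blocks are inserted between the terms of a generic sequence of blocks, then the concatenation is generic, and the final model is a Levy collapse extension of the model that it generates. The same lemma gives a short proof of Schlicht's second main theorem, the determinacy of the Banach-Mazur game of length $\lambda$ for these sets.
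\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A set of reals has the \emph{perfect set property} if it is countable or contains a copy of the Cantor space. Solovay \cite{Sol70} showed that the Levy collapse of an inaccessible cardinal to $\omega_1$ forces this for all sets that are definable from countable sequences of ordinals. His proof uses that, for every real $x$, the final model is again a Levy collapse extension of $V[x]$.

This factorization fails at an uncountable regular cardinal $\lambda$, because a quotient of a ${<}\lambda$-closed forcing can destroy stationary subsets of $\lambda$ \cite[Section 1.3]{Sch17}. Schlicht nevertheless extended Solovay's result to the generalized Baire space $\ltl$ \cite[Theorem 2.19]{Sch17}, answering a question of Mekler, V\"a\"an\"anen and others. Our main purpose is to give a simpler proof of his theorem, which we do in Theorem \ref{psp} below.

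\begin{theorem}[Schlicht]\label{intro psp}
Let $\lambda$ be an uncountable regular cardinal, $\mu>\lambda$ inaccessible and $G$ a $\Col{\lambda}{{<}\mu}$-generic filter over $V$. In $V[G]$, any subset of $\ltl$ that is definable from a function $z\colon\lambda\to V$ has size at most $\lambda$ or contains a perfect set.
\end{theorem}

In particular, this covers definitions from $\lambda$-sequences of ordinals, and the forcing is ${<}\lambda$-closed. The second main theorem of the same paper \cite[Theorem 3.28]{Sch17} is a substitute for the Baire property. We prove it in Theorem \ref{det} and Corollary \ref{product} below.

\begin{theorem}[Schlicht]\label{intro det}
In the same model, the Banach-Mazur game of length $\lambda$ is determined for any subset of $\ltl$ that is definable from a function $z\colon\lambda\to V$. This remains true for the forcing $\Col{\lambda}{{<}\mu}\times\Add{\lambda}{\chi}$, where $\chi$ is any cardinal.
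\end{theorem}

The difficulty is to find enough generics for which the factorization does hold. For Theorem \ref{intro psp}, Schlicht adds a perfect tree by approximations with marked nodes and shows that its branches are Cohen generic with ${<}\lambda$-closed quotients. For Theorem \ref{intro det}, he uses a second and more elaborate forcing, which adds a tree of positions in the game. Laguzzi \cite{Lag15} adapted the method to Silver and Miller trees and to branches that appear only in further extensions. Schlicht and Szir\'aki \cite{SS23} generalized it to the open dihypergraph dichotomy, by adding a tree of generic filters. More recently, Sakai and Tanno \cite[Section 4.2]{ST25} noticed a minor gap in the last part of the proof of Theorem \ref{intro psp} and outlined a repair that retains the original tree forcing.

We do not force with trees. We add a generic sequence $\langle c_\alpha\mid\alpha<\lambda\rangle$ of \emph{blocks}, i.e.\ of sequences of length ${<}\lambda$, and show in Lemma \ref{blocks} that the factorization holds for
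\[
c_0\conc a_0\conc c_1\conc a_1\conc\cdots\conc c_\alpha\conc a_\alpha\conc\cdots
\]
for \emph{every} sequence $\langle a_\alpha\mid\alpha<\lambda\rangle$ of blocks in the final model. Since the $a_\alpha$ are arbitrary, the perfect tree and the winning strategy can be built afterwards by the usual recursions. Thus one lemma replaces both tree forcings of \cite{Sch17}, together with the analysis of their conditions and Boolean subalgebras. It applies directly to collapsing forcings, so there is also no need to rearrange the extension in order to reduce to Cohen forcing.

Several ingredients are taken from earlier work. The outline, including Lemma \ref{name}, is Solovay's, and the trees of possible values in that lemma are familiar from proofs of dichotomies such as those in \cite{SS23}. The idea of obtaining a closed quotient from the conditions that decide a name up to their own length is Schlicht's, and allowing the name to come from a larger forcing appears in \cite{Lag15,ST25}. Playing a fixed block in each round is known as a \emph{move-counting strategy} for Banach-Mazur games of length $\omega$ \cite{GL12}. Our contribution is the observation that a generic strategy of this kind makes the quotient argument almost immediate and suffices for both theorems. The only results used without proof are basic forcing theory and the standard Facts \ref{levy}--\ref{projection}.

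The rest of this section contains the definitions and standard material on trees and forcings. Section \ref{section psp} proves the lemma on blocks and Theorem \ref{intro psp}, and Section \ref{section baire} proves Theorem \ref{intro det}. Throughout, $\lambda$, $\mu$ and $G$ are as in Theorem \ref{intro psp}, and we write $\LL=\Col{\lambda}{{<}\mu}$ and $W=V[G]$. We work in $W$ unless stated otherwise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Trees and perfect sets}

We write $\len(s)$ for the length of a sequence $s$. A \emph{tree} is a nonempty subset $T$ of $\ltll$ that is closed under initial segments, and $[T]$ is the set of $x\in\ltl$ all of whose proper initial segments lie in $T$.

\begin{definition}
A tree $T$ is \emph{perfect} if it is closed under unions of increasing sequences of length ${<}\lambda$ and every node has an extension with at least two direct successors in $T$. A subset of $\ltl$ is \emph{perfect} if it equals $[T]$ for a perfect tree $T$.
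\end{definition}

Perfect sets arise from Cantor schemes in the usual way.

\begin{lemma}\label{scheme}
Suppose that $\langle t_s\mid s\in{}^{<\lambda}2\rangle$ is a family in $\ltll$ such that $t_\emptyset=\emptyset$, the sequences $t_{s\conc0}$ and $t_{s\conc1}$ are incomparable extensions of $t_s$, and $t_s=\bigcup_{\alpha<\len(s)}t_{s\res\alpha}$ if $\len(s)$ is a limit. Then $\{\bigcup_{\alpha<\lambda}t_{y\res\alpha}\mid y\in{}^\lambda2\}$ is perfect.
\end{lemma}

\begin{proof}
Let $T$ consist of the initial segments of the $t_s$. Clearly $T$ splits above every node and $[T]$ contains the given set. Suppose that $b$ has limit length ${\leq}\lambda$ and that its proper initial segments lie in $T$. The chain $S=\{s\mid t_s\subseteq b\}$ is closed under initial segments and unions of length ${<}\lambda$. If $S$ has no largest element, then $y=\bigcup S$ has length $\lambda$ and $b=\bigcup_{\alpha<\lambda}t_{y\res\alpha}$. If $S$ has a largest element $s$, then each proper initial segment of $b$ is comparable with $t_{s\conc0}$ or $t_{s\conc1}$, but extends neither. So $b$ is an initial segment of one of them, and $b\in T$. This shows both that $T$ is closed and that it has no further branches.
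\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Forcings}

All forcings have a weakest condition $1$. We write $\PP\simeq\QQ$ if $\PP$ and $\QQ$ have isomorphic Boolean completions. A set of the form ${}^{<\lambda}X$ is ordered by reverse inclusion, and a generic filter for it is identified with its union, an element of ${}^\lambda X$. Let $\PP_\nu={}^{<\lambda}\nu$.

\begin{fact}[see \cite{Jech,Cum10}]\label{levy}
$\LL$ is ${<}\lambda$-closed, weakly homogeneous and $\mu$-cc, and it forces $\mu=\lambda^+$.
\end{fact}

\begin{fact}[{\cite[Lemma 2.2]{Fuc08}, \cite[Section 14]{Cum10}}]\label{absorption}
Let $\nu>\lambda$ be a cardinal with $\nu^{<\lambda}=\nu$. If $\QQ$ is a separative ${<}\lambda$-closed forcing of size $\nu$ that forces $|\nu|=\lambda$, then $\QQ\simeq\PP_\nu$.
\end{fact}

A \emph{projection} is an order-preserving map $\pi\colon\DD\to\PP$ with $\pi(1)=1$ such that whenever $p\leq\pi(q)$, there is some $q'\leq q$ with $\pi(q')\leq p$.

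\begin{fact}[{see \cite[Section 5]{Cum10}}]\label{projection}
Let $\pi\colon\DD\to\PP$ be a projection in a model $M$ and let $K$ be $\DD$-generic over $M$. Then $\pi[K]$ generates a $\PP$-generic filter $g$ over $M$, and $K$ is generic over $M[g]$ for $\{q\in\DD\mid\pi(q)\in g\}$.
\end{fact}

By an \emph{intermediate model} we mean a generic extension $M\subseteq W$ of $V$ in which $\mu$ is inaccessible. Since $\LL$ is ${<}\lambda$-closed, $M$ contains all sequences in $W$ of length ${<}\lambda$ of its elements. In particular, it computes $\LL$ and $\PP_\nu$ correctly.

\begin{definition}
An intermediate model $M$ is \emph{good} if $W$ is an $\LL$-generic extension of $M$. A generic filter $g\in W$ over $M$ is \emph{good} if $M[g]$ is good. A forcing is \emph{small} if it has size ${<}\mu$ and any set of fewer than $\lambda$ pairwise compatible conditions has a lower bound.
\end{definition}

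Small forcings are ${<}\lambda$-closed and preserve the inaccessibility of $\mu$. We use this form of closure because it passes to separative quotients. The next lemma collects well-known consequences of the facts above.

\begin{lemma}\label{good}
Let $M$ be an intermediate model.
\begin{enumerate-(1)}
\item\label{truth}
If $M$ is good and $x\in M$, then $\varphi(x)$ holds in $W$ if and only if $\LL$ forces $\varphi(x)$ over $M$.
\item\label{small}
If $\QQ$ is small in $M$, then $M$ is good if and only if there is a good $\QQ$-generic filter over $M$.
\item\label{capture}
If $M$ is good, then every function $x\colon\lambda\to M$ in $W$ lies in $M[h]$ for some $\nu$ with $\lambda<\nu<\mu$ and some good $\PP_\nu$-generic $h$ over $M$.
\end{enumerate-(1)}
\end{lemma}

\begin{proof}
\ref{truth} holds by weak homogeneity. For the other parts, work in $M$ and write $\LL_I$ for the factor of $\LL$ that collapses the ordinals in an interval $I\subseteq\mu$. Given a small forcing $\QQ$ and $\gamma<\mu$, there are arbitrarily large cardinals $\nu<\mu$ with $\nu^{<\lambda}=\nu>\lambda,\gamma,|\QQ|$. For these, Fact \ref{absorption} applied to the separative quotients gives $\QQ\times\LL_{[\gamma,\nu]}\simeq\PP_\nu\simeq\LL_{[0,\nu]}$. Multiplying by $\LL_{(\nu,\mu)}$, we obtain
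\[
\QQ\times\LL_{[\gamma,\mu)}\simeq\LL .
\]
For $\gamma=0$, this yields \ref{small} by the product lemma. For \ref{capture}, write $W=M[H]$, where $H$ is $\LL$-generic over $M$. By the $\mu$-cc, $x\in M[H\cap\LL_{[0,\nu]}]$ for some $\nu$ as above. Now use that $\LL_{[0,\nu]}\simeq\PP_\nu$ and $\LL_{(\nu,\mu)}\simeq\LL$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The perfect set property}\label{section psp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A generic sequence of blocks}

We describe the concatenations from the introduction by their initial segments.

\begin{definition}
Let $c=\langle c_\alpha\mid\alpha<\lambda\rangle$ be a sequence in $\PP_\nu$. A sequence $\langle p_\alpha\mid\alpha<\lambda\rangle$ in $\PP_\nu$ \emph{follows $c$} if
\[
p_0=\emptyset,\qquad p_{\alpha+1}\supseteq p_\alpha\conc c_\alpha\ \text{ for all }\alpha,\qquad p_\delta=\bigcup_{\alpha<\delta}p_\alpha\ \text{ for all limits }\delta .
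\]
\end{definition}

\begin{lemma}\label{blocks}
Suppose that $M$ is good and $\lambda<\nu<\mu$. Then there is some $c\in{}^\lambda\PP_\nu$ such that for every sequence $\langle p_\alpha\mid\alpha<\lambda\rangle$ in $W$ that follows $c$, the union $g=\bigcup_{\alpha<\lambda}p_\alpha$ is a good $\PP_\nu$-generic over $M$.
\end{lemma}

\begin{proof}
The forcing $\CC={}^{<\lambda}\PP_\nu$ is small in $M$. Using Lemma \ref{good}\,\ref{small}, let $c$ be a good $\CC$-generic over $M$.

Suppose that $\vec p=\langle p_\alpha\mid\alpha<\lambda\rangle$ follows $c$. By Lemma \ref{good}\,\ref{capture} for $M[c]$, we have $\vec p\in M[c][h]$ for some $\theta<\mu$ and some good $\PP_\theta$-generic $h$ over $M[c]$. Then $K=c\times h$ is a good generic filter over $M$ for $\QQ=\CC\times\PP_\theta$.

Work in $M$. Let $\dot c$ be the canonical $\QQ$-name for $c$, and let $\langle\dot p_\alpha\mid\alpha<\lambda\rangle$ be a sequence of $\QQ$-names for the $p_\alpha$. By mixing with the names for some fixed sequence that follows $\dot c$, we can assume that $1$ forces $\langle\dot p_\alpha\mid\alpha<\lambda\rangle$ to follow $\dot c$. In particular, for every nonempty bounded set $I\subseteq\lambda$,
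\begin{equation}\label{continuity}
1\Vdash\ \dot p_{\sup I}=\bigcup_{\alpha\in I}\dot p_\alpha .
\end{equation}
Let
\[
\DD=\{(s,r)\in\QQ\mid(s,r)\text{ decides }\dot p_{\len(s)}\},
\]
and for $(s,r)\in\DD$, let $\pi(s,r)\in\PP_\nu$ be the value that is decided.

\begin{claim*}
$\DD$ is dense in $\QQ$ and $\pi\colon\DD\to\PP_\nu$ is a projection.
\end{claim*}

\begin{proof}
Given $(s_0,r_0)\in\QQ$, choose for each $n<\omega$ some $(s_{n+1},r_{n+1})\leq(s_n,r_n)$ that decides $\dot p_{\len(s_n)}$. This is possible since $\QQ$ is ${<}\lambda$-closed. As $\lambda$ is uncountable, $(\bigcup_ns_n,\bigcup_nr_n)$ is a condition, and it lies in $\DD$ by \eqref{continuity}. So $\DD$ is dense.

The map $\pi$ preserves the order, since the $\dot p_\alpha$ are forced to increase, and $\pi(\emptyset,\emptyset)=\emptyset$. Now let $(s,r)\in\DD$ and let $p=\pi(s,r)\conc u$ be any extension of $\pi(s,r)$. We make $u$ the next block: the condition $(s\conc\langle u\rangle,r)$ forces $\dot c_{\len(s)}=u$ and therefore $p\subseteq\dot p_{\len(s)+1}$. Hence any $q\in\DD$ below it satisfies $p\subseteq\pi(q)$.
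\end{proof}

Since $\DD$ is dense, $K\cap\DD$ is $\DD$-generic over $M$ and generates $M[K]$. Its image under $\pi$ is $\{p_\alpha\mid\alpha\in J\}$ for an unbounded set $J\subseteq\lambda$. So by Fact \ref{projection}, $g$ is $\PP_\nu$-generic over $M$, and the good model $M[K]$ is a generic extension of $M[g]$ by
\[
\DD_g=\{q\in\DD\mid\pi(q)\subseteq g\}.
\]
By Lemma \ref{good}\,\ref{small} for $M[g]$, it only remains to check that $\DD_g$ is small. It has size ${<}\mu$. If $X\subseteq\DD_g$ is a nonempty set of fewer than $\lambda$ pairwise compatible conditions, then $X\in M$ and its coordinatewise union $q$ is a condition in $\QQ$. By \eqref{continuity}, we have $q\in\DD$ and $\pi(q)=\bigcup\pi[X]\subseteq g$. Thus $q$ is a lower bound of $X$ in $\DD_g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The perfect set property for definable sets}

We can now argue as in the countable case. Fix a formula $\varphi$ and a function $z\colon\lambda\to V$ in $W$, and let
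\[
A=\{x\in\ltl\mid W\models\varphi(x,z)\}.
\]
Since $V$ is good, Lemma \ref{good}\,\ref{capture} provides a good model $M$ with $z\in M$, which we also fix. There are fewer than $\mu$ trees in $M$, so there are at most $\lambda$ of them as counted in $W$.

If $\sigma\in M$ is a $\PP_\nu$-name for an element of $\ltl$ and $p\in\PP_\nu$, let
\[
T_p=\{t\in\ltll\mid\exists q\leq p\ \ q\Vdash t\subseteq\sigma\}
\]
be the tree of possible values of $\sigma$ below $p$. Here $\Vdash$ refers to forcing over $M$, so $T_p\in M$. Note that if $p\Vdash t\subseteq\sigma$, then all nodes of $T_p$ are comparable with $t$.

\begin{lemma}\label{name}
Suppose that $\cN\in M$ is a set of trees and $A\not\subseteq\bigcup_{T\in\cN}[T]$. Then there are some $\nu$ with $\lambda<\nu<\mu$ and a $\PP_\nu$-name $\sigma\in M$ for an element of $\ltl$ with the following properties.
\begin{enumerate-(1)}
\item $\sigma^g\in A$ for every good $\PP_\nu$-generic $g$ over $M$.
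\item $T_p\notin\cN$ for every $p\in\PP_\nu$.
\end{enumerate-(1)}
\end{lemma}

\begin{proof}
Take $x\in A\setminus\bigcup_{T\in\cN}[T]$. By Lemma \ref{good}\,\ref{capture}, $x=\sigma^h$ for some $\nu$, some $\PP_\nu$-name $\sigma\in M$ and some good $\PP_\nu$-generic $h$ over $M$. By Lemma \ref{good}\,\ref{truth} for $M[h]$, some condition forces
\[
\text{``$\sigma\in\ltl$, $\sigma$ is not a branch of any tree in $\cN$, and $\LL$ forces $\varphi(\sigma,z)$''.}
\]
The part of $\PP_\nu$ below this condition is isomorphic to $\PP_\nu$. After moving $\sigma$ along the isomorphism, we can thus assume that the statement is forced by $1$. Now (1) follows from Lemma \ref{good}\,\ref{truth} for $M[g]$, and (2) holds because $p$ forces $\sigma\in[T_p]$.
\end{proof}

\begin{theorem}\label{psp}
$A$ has size at most $\lambda$ or contains a perfect set.
\end{theorem}

\begin{proof}
Suppose that $|A|>\lambda$. Let $\cN$ be the set of trees in $M$ whose nodes are pairwise comparable. Each of them has at most one branch, so their branches do not cover $A$. Take $\nu$ and $\sigma$ as in Lemma \ref{name}, and take $c$ as in Lemma \ref{blocks}.

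By recursion on $s\in{}^{<\lambda}2$, we choose $p_s\in\PP_\nu$ and $t_s\in\ltll$ with $p_s\Vdash t_s\subseteq\sigma$. Let $p_\emptyset=t_\emptyset=\emptyset$, and take unions at limits. Given $p_s$ and $t_s$, let
\[
q=p_s\conc c_{\len(s)} .
\]
Since $T_q\notin\cN$, it has incomparable nodes $t_{s\conc0}$ and $t_{s\conc1}$. Both are comparable with $t_s$, and hence both extend $t_s$. For $i<2$, choose $p_{s\conc i}\supseteq q$ that forces $t_{s\conc i}\subseteq\sigma$.

For every $y\in{}^\lambda2$, the sequence $\langle p_{y\res\alpha}\mid\alpha<\lambda\rangle$ follows $c$. So its union $g$ is a good generic over $M$, and therefore
\[
\bigcup_{\alpha<\lambda}t_{y\res\alpha}=\sigma^g\in A .
\]
By Lemma \ref{scheme}, these elements form a perfect subset of $A$.
\end{proof}

This completes the proof of Theorem \ref{intro psp}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The almost Baire property}\label{section baire}

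We keep $A$ and $M$ from the previous section. The \emph{almost Baire property} of \cite[Section 3.1]{Sch17} is equivalent to the determinacy of the following game, and we work with the game directly.

\begin{definition}
In the \emph{Banach-Mazur game} $G_\lambda(A)$, two players build a strictly increasing sequence $\langle s_\xi\mid\xi<\lambda\rangle$ in $\ltll$. Player I chooses $s_\xi$ in the rounds $\xi=2\cdot\alpha$, which include all limit rounds, and player II in the rounds $\xi=2\cdot\alpha+1$. Player I wins if and only if $\bigcup_{\xi<\lambda}s_\xi\in A$.
\end{definition}

\begin{theorem}\label{det}
$G_\lambda(A)$ is determined.
\end{theorem}

\begin{proof}
Let $\cN$ be the set of trees $T\in M$ that are nowhere dense, in the sense that every $t\in\ltll$ has an extension outside $T$. In $W$, list $\cN$ as $\langle N_\alpha\mid\alpha<\lambda\rangle$. If $A\subseteq\bigcup_{\alpha<\lambda}[N_\alpha]$, then player II wins by moving outside $N_\alpha$ in round $2\cdot\alpha+1$.

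Otherwise, take $\nu$ and $\sigma$ as in Lemma \ref{name}, and take $c$ as in Lemma \ref{blocks}. We describe a strategy for player I, making all choices by a fixed well-order. Let $u_\alpha$ denote the union of the moves before round $2\cdot\alpha$. On the side, player I builds an increasing sequence of conditions $p_\alpha\in\PP_\nu$ with $p_\alpha\Vdash u_\alpha\subseteq\sigma$, beginning with $p_0=\emptyset$ and taking unions at limits.

In round $2\cdot\alpha$, let $q=p_\alpha\conc c_\alpha$. Since $T_q\notin\cN$, there is a node $t\in T_q$ all of whose extensions lie in $T_q$, and we can take $t$ longer than $u_\alpha$. As $t$ is comparable with $u_\alpha$, it properly extends $u_\alpha$. Player I plays $t$. The reply $u_{\alpha+1}$ of player II extends $t$ and thus lies in $T_q$. So player I can choose $p_{\alpha+1}\supseteq q$ that forces $u_{\alpha+1}\subseteq\sigma$.

In any run according to this strategy, $\langle p_\alpha\mid\alpha<\lambda\rangle$ follows $c$. Hence its union $g$ is a good generic over $M$, and the outcome of the run is $\bigcup_{\alpha<\lambda}u_\alpha=\sigma^g\in A$.
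\end{proof}

The proofs are not affected by adding further Cohen subsets of $\lambda$. As usual, $\Add{\lambda}{X}$ denotes the ${<}\lambda$-support product of copies of $\PP_\lambda$ indexed by $X$.

\begin{corollary}\label{product}
For any cardinal $\chi$, Theorems \ref{psp} and \ref{det} also hold if $W$ is a generic extension of $V$ by $\LL'=\LL\times\Add{\lambda}{\chi}$.
\end{corollary}

\begin{proof}
If $\chi<\mu$, then $\Add{\lambda}{\chi}$ is small and $\LL'\simeq\LL$. So let $\chi\geq\mu$, and define goodness with $\LL'$ in place of $\LL$. The arguments above use only Fact \ref{levy} and Lemma \ref{good} about $\LL$, so it suffices to verify these for $\LL'$.

Fact \ref{levy} holds for $\LL'$ by the usual proofs, with the $\mu$-cc coming from the $\Delta$-system lemma. This gives Lemma \ref{good}\,\ref{truth}. Part \ref{small} holds since $\QQ\times\LL'\simeq\LL'$ for small $\QQ$. For part \ref{capture}, the $\mu$-cc shows that $x$ is added by a factor $\LL_{[0,\nu]}\times\Add{\lambda}{X}$, where $X\subseteq\chi$ is in $M$ and, in $M$, we have $\lambda,|X|<\nu=\nu^{<\lambda}<\mu$. This factor is equivalent to $\PP_\nu$, and the complementary factor $\LL_{(\nu,\mu)}\times\Add{\lambda}{\chi\setminus X}$ is equivalent to $\LL'$.
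\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions}

We end with two questions from \cite[Section 5]{Sch17} that the present argument does not settle. In the proof of Theorem \ref{det}, the Levy collapse is needed to list the nowhere dense trees of $M$ in order type $\lambda$, and its chain condition is needed to capture the parameter and the name.

\begin{question}
Is an inaccessible cardinal necessary for the consistency of the conclusion of Theorem \ref{intro det}?
\end{question}

A \emph{tactic} is a strategy that depends only on the union of the previous moves. The strategy for player I in Theorem \ref{det} also consults the auxiliary condition $p_\alpha$ and the number of the round.

\begin{question}
Can the winning strategies in Theorem \ref{intro det} be replaced by tactics, in this or in some other model?
\end{question}

\end{document}
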